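\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\phi}{\varphi}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title[Affinely Invariant Spaces of Holomorphic Functions]{A Short Proof of the Classification of Affinely Invariant Spaces on the Siegel Upper Half-Space}
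\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020}: 46E15, 47B33, 32M15}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the classification, due to Calzi and Peloso, of the strongly decent semi-Hilbert spaces of holomorphic functions on the Siegel upper half-space $\Uc$ on which a weighted action of the affine group is bounded. The proof treats all dimensions at once. It rests on one Taylor expansion and one reproducing kernel computation, and shows that the two families of spaces in the classification are distinguished by whether or not they are dense in $\Hol(\Uc)$.

The uniqueness of the M\"obius-invariant spaces is recovered as an application.
\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be the unit disc in $\C$. The Dirichlet seminorm $f\mapsto\norm{f'}_{L^2(\D)}$ is unchanged when $f$ is composed with a biholomorphism of $\D$, and Arazy and Fisher~\cite{AF1} showed that this property essentially singles it out among Hilbert seminorms. A statement of this kind needs some link between the seminorm and the topology of compact convergence. The usual one is the \emph{decency} condition of Rubel and Timoney~\cite{RT}, which asks that some non-zero linear functional be continuous for both. Uniqueness theorems were later obtained on the unit ball, on bounded symmetric domains, and for weighted actions; see~\cite{AF2,Zhu,Peloso} and the surveys~\cite{Arazy,Survey}.

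Calzi and Peloso~\cite{CP} showed that a classification is still possible if one works on
\[
\Uc=\Uc_{n+1}\coloneqq\{(\zeta,z)\in\C^n\times\C\colon \Im z>\abs{\zeta}^2\},\qquad n\in\N=\{0,1,\dots\},
\]
and asks for invariance only under the group $\Aff$ of \emph{affine} biholomorphisms of $\Uc$, acting by
\[
U_s(\phi)f\coloneqq \abs{J\phi}^{-s/(n+2)}\,f\circ\phi^{-1},\qquad s\in\R.
\]
Here $J\phi$ is the (constant) complex Jacobian of $\phi$. When $n=0$, $\Uc$ is the upper half-plane $\C_+$.

In order to state their result, take a semi-Hilbert space $H\subseteq\Hol(\Uc)$, that is, a vector subspace which is complete for a seminorm induced by a positive semi-definite hermitian form. Let $V$ be the intersection of the kernels of the continuous linear functionals on $\Hol(\Uc)$ whose restrictions to $H$ are continuous. Then $H$ is \emph{strongly decent} if its seminorm vanishes on $H\cap V$. In this case the seminorm extends to the \emph{saturation} $H+V$ by $\norm{f+v}\coloneqq\norm{f}$. We call $H$ \emph{saturated} if $V\subseteq H$, and \emph{non-trivial} if its seminorm is not identically zero.

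For $t\geqslant0$, let $\Ac_t=\Ac_t(\Uc)$ be the Hilbert space with reproducing kernel $B^{-t}$, where
\[
B((\zeta,z),(\zeta',z'))\coloneqq\frac{z-\overline{z'}}{2i}-\langle\zeta\vert\zeta'\rangle
\]
(this kernel is positive, cf.~\cite{VR}). For $k\in\N$ with $s+2k\geqslant 0$, set
\[
\Ac_{s,k}\coloneqq\{f\in\Hol(\Uc)\colon\partial_z^kf\in\Ac_{s+2k}\},\qquad\norm{f}_{\Ac_{s,k}}\coloneqq\norm{\partial_z^kf}_{\Ac_{s+2k}}.
\]
Finally, $\Pc_j(\C^n)$ denotes the space of homogeneous holomorphic polynomials of degree $j$ in $\zeta$.

\begin{teo}[{\cite[Theorems 4.3 and 5.2]{CP}}]\label{teo:main}
Take $n\in\N$, $s\in\R$, and a non-trivial strongly decent semi-Hilbert space $H\subseteq\Hol(\Uc)$ in which $U_s$ induces a bounded (resp.\ isometric) representation of $\Aff$. Then the following hold:
\begin{enumerate}
\item[\textnormal{(1)}] if $H$ is dense in $\Hol(\Uc)$, then there is $k\in\N$ with $s+2k>0$ such that $H$ is a dense subspace of $\Ac_{s,k}$, with an equivalent (resp.\ proportional) seminorm;

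\item[\textnormal{(2)}] if $H$ is not dense in $\Hol(\Uc)$, then $s\in-\N$ and there is a non-empty set $J\subseteq\N\cap(-s-2\N)$ such that
\[
H+V=V\oplus\bigoplus_{j\in J}\Pc_j(\C^n)\,z^{-(s+j)/2};
\]
the seminorm of $v+\sum_{j\in J}p_jz^{-(s+j)/2}$ is equivalent (resp.\ equal) to $\big(\sum_{j\in J}\norm{p_j}_j^2\big)^{1/2}$, for suitable $U(n)$-invariant Hilbert norms $\norm{\,\cdot\,}_j$ on $\Pc_j(\C^n)$.
\end{enumerate}
If $n=0$, then in case \textnormal{(2)} one has $s=-2k$ for some $k\in\N$, and $H=\Ac_{s,k}$ with a proportional seminorm.
\end{teo}

In~\cite[Theorem 5.2]{CP} the polynomials in (2) are said to lie in $H$ itself. The proof given there begins by replacing $H$ with its saturation, and the statement has to be read in this way: Remark~\ref{oss:sat} gives a counterexample to the literal reading. For saturated spaces there is no difference.

The only earlier proof of Theorem~\ref{teo:main} known to us is the original one; the sequel~\cite{Tubi} classifies the affinely invariant spaces on tube domains and refers to~\cite{CP} for $\Uc$. That proof shows that every closed invariant subspace of $\Hol(\Uc)$ is the closure of the polynomials it contains, and then lists all these subspaces. For $n>0$, it goes on to establish the continuity of the representation in $H$, splits $H$ into Hilbert tensor products under $U(n)$, and applies the case $n=0$ to each factor. The factors are then reassembled using the mapping properties of $\partial_z$ on the spaces $\Ac_t$, which are drawn from the theory of Besov spaces on the Heisenberg group.

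We shall use none of these steps. Two observations take their place. First, every proper closed invariant subspace of $\Hol(\Uc)$ is annihilated by a power of $\partial_z$. We apply this to $V$ if $H$ is dense, and to the closure of $H$ if it is not. Second, $V$ is the common kernel of a family of homogeneous differential operators $D$ with values in $\Hol(\C_+)$, and $DH$ can contain a non-zero polynomial only if it reduces to the constants. Each case of the theorem then takes a few lines. The rotations are needed only to pass from the inclusion~\eqref{eq:incl} below to the explicit form of (2); in particular, (1) holds assuming invariance under Heisenberg translations and dilations alone.

Several ingredients are not new, although we include their proofs. The closed graph argument and the use of $\partial_z^k$ as an intertwining operator come from~\cite[Proposition 2.13 and Corollary 3.6]{CP}. Averaging a scalar product with an invariant mean goes back to Day and Dixmier~\cite{Day,Dixmier}, and its combination with reproducing kernels is found in~\cite{AF2}, \cite[Theorem 5.1]{Arazy} and~\cite[Theorem 3.3]{CP}. Analytic continuation in the translation parameter, followed by an expansion in the dilation parameter, is used in~\cite[Proposition 7.1]{CP}, and our Proposition~\ref{prop:mp}(i) is a variant of~\cite[Corollary 7.3]{CP} with a direct proof.

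The paper is organized as follows. Section~\ref{sec:2} fixes the notation, and Sections~\ref{sec:3} and~\ref{sec:4} establish the two observations above. Theorem~\ref{teo:main} is proved in Section~\ref{sec:5}. In Section~\ref{sec:6}, which is not needed for that proof, we determine the spaces which are also invariant under the inversion.

\section{Preliminaries}\label{sec:2}

\subsection{Groups of Automorphisms}

Set $\rho(\zeta,z)\coloneqq\Im z-\abs{\zeta}^2$. For $a\in\C^n$, $x\in\R$ and $R>0$, define
\[
\tau_{a,x}(\zeta,z)\coloneqq(\zeta+a,\ z+x+i\abs{a}^2+2i\langle\zeta\vert a\rangle),\qquad\delta_R(\zeta,z)\coloneqq(R\zeta,R^2z).
\]
The maps $\phi=\tau_{a,x}\delta_R$ form a solvable group $G_T=G_T(\Uc)$, which is transitive on $\Uc$, and
\[
\rho\circ\phi=R^2\rho,\qquad U_s(\phi^{-1})f=R^s f\circ\phi.
\]
The group $\Aff$ is generated by $G_T$ and by $U(n)$, acting on $\zeta$ (cf.~\cite[Propositions 2.1 and 2.2]{Murakami}). We identify $G_T(\C_+)$ with the subgroup $\{\tau_{0,x}\delta_R\}$ of $G_T$. The invariance of a vector subspace under $U_s(G_T)$ does not depend on $s$, so we simply speak of $G_T$-invariant subspaces.

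\begin{lem}\label{lem:mean}
If $U_s$ induces a bounded representation of $G_T$ in a semi-Hilbert space $H$, then this representation is isometric for an equivalent Hilbert seminorm.
\end{lem}

\begin{proof}
Being solvable, $G_T$ has a right-invariant mean, that is, a positive linear functional $\mathtt m$ on $\ell^\infty(G_T)$ which is invariant under right translations and satisfies $\mathtt m(1)=1$ (cf.~\cite{Pier}). The hermitian form $\mathtt m\big(\phi\mapsto\langle U_s(\phi)f\vert U_s(\phi)g\rangle\big)$ has the required properties.
\end{proof}

\subsection{Strongly Decent Spaces}

Let $H$ be a semi-Hilbert space in $\Hol(\Uc)$. Denote by $W$ the space of continuous linear functionals on $\Hol(\Uc)$ which are continuous on $H$, so that $V=\bigcap_{L\in W}\ker L$. The null space $N$ of the seminorm is always contained in $V$. Thus, $H$ is strongly decent exactly when
\[
H\cap V=N.
\]
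By the bipolar theorem, this says that $W$ has weakly dense image in $H'$, which is the definition adopted in~\cite{CP}. One calls $H$ \emph{decent} if $H\not\subseteq V$. A non-trivial strongly decent space is decent.

The space $V$ is closed in $\Hol(\Uc)$ and does not change if the seminorm is replaced by an equivalent one. If a continuous endomorphism $S$ of $\Hol(\Uc)$ induces a continuous endomorphism of $H$, then $L\circ S\in W$ for every $L\in W$, so that $SV\subseteq V$.

\begin{lem}\label{lem:graph}
If $H$ is strongly decent, then the canonical mapping $H\to\Hol(\Uc)/V$ is continuous.
\end{lem}

\begin{proof}
If $f_j\to0$ in $H$ and $f_j+V\to g+V$, then $Lg=\lim_j Lf_j=0$ for every $L\in W$, so that $g\in V$. Hence the mapping $H/N\to\Hol(\Uc)/V$ between Fr\'echet spaces has a closed graph.
\end{proof}

\section{Invariant Reproducing Kernel Hilbert Spaces}\label{sec:3}

\begin{deff}
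A \emph{trace operator of degree $m\in\N$} is a mapping $D\colon\Hol(\Uc)\to\Hol(\C_+)$ of the form
\[
Df(w)=\sum_{\abs{\alpha}+2h=m}c_{\alpha,h}\,\partial_\zeta^\alpha\partial_z^hf(0,w),\qquad c_{\alpha,h}\in\C.
\]
\end{deff}

Since $(Df)^{(k)}=D\partial_z^kf$, a trace operator maps $\ker\partial_z^k$ into the polynomials.

In the next two statements, $H$ is a strongly decent semi-Hilbert space in which $U_s$ induces an \emph{isometric} representation of $G_T$.

\begin{prop}\label{prop:kernel}
Let $T\colon\Hol(\Uc)\to\Hol(\Omega)$ be either $\partial_z^k$, with $\Omega=\Uc$ and $m=2k$, or a trace operator of degree $m$, with $\Omega=\C_+$. Assume that $T$ vanishes on $V$ but not on $H$. Then $t\coloneqq s+m\geqslant0$ and $TH=\Ac_t(\Omega)$. Moreover, $\norm{Tf}_{\Ac_t(\Omega)}$ is a fixed positive multiple of the distance from $f$ to $H\cap\ker T$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:graph}, $T$ is continuous on $H$. With the quotient norm, $TH$ is therefore a non-zero Hilbert space continuously embedded in $\Hol(\Omega)$. Let $K$ be its reproducing kernel. By the chain rule, $TU_s(\phi)=U_t(\phi)T$ for $\phi\in G_T(\Omega)$, so that $U_t$ acts unitarily on $TH$. Consequently, $\rho(p)^tK(p,p)$ is $G_T(\Omega)$-invariant, hence equal to a constant $c>0$. A sesquiholomorphic function is determined by its values on the diagonal, and $B(p,p)=\rho(p)$, so that $K=cB^{-t}$. The Cauchy--Schwarz inequality $\abs{K(p,q)}^2\leqslant K(p,p)K(q,q)$, at the points with $\zeta=0$ and $z=i,3i$, reads $4^{-t}\leqslant3^{-t}$. Thus $t\geqslant0$, and $TH=\Ac_t(\Omega)$ with a proportional norm.
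\end{proof}

The space $\Ac_0(\C_+)$ consists of the constants. For $t>0$, the space $\Ac_t(\C_+)$ contains no non-zero polynomial, because its elements satisfy $\abs{g(iy)}\leqslant\norm{g}\,y^{-t/2}$ for every $y>0$. Hence:

\begin{cor}\label{cor:poly}
Let $D$ be a trace operator of degree $m$ which vanishes on $V$. If $DH$ contains a non-zero polynomial, then $m=-s$ and $DH$ is the space of constant functions.
\end{cor}

\section{Mean-Periodic Functions}\label{sec:4}

With a continuous linear functional $L$ on $\Hol(\Uc)$ we associate the trace operators
\[
D_{L,m}f(w)\coloneqq\sum_{\abs{\alpha}+2h=m}\frac{L(\zeta^\alpha z^h)}{\alpha!\,h!}\,\partial_\zeta^\alpha\partial_z^hf(0,w),\qquad m\in\N.
\]
We write $X^\circ$ for the space of the $L$ which vanish on a subspace $X$.

\begin{prop}\label{prop:mp}
Let $X$ be a closed $G_T$-invariant subspace of $\Hol(\Uc)$. Then the following hold:
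\begin{enumerate}
\item[\textnormal{(i)}] $X$ is the common kernel of the $D_{L,m}$, for $L\in X^\circ$ and $m\in\N$;
\item[\textnormal{(ii)}] if $X\neq\Hol(\Uc)$, then $X\subseteq\ker\partial_z^k$ for some $k\in\N$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $L\in X^\circ$. By the Hahn--Banach theorem, $L$ is given by a measure $\mu$ with compact support in $\Uc$. For $f\in\Hol(\Uc)$, consider
\[
F(R,w)\coloneqq\int f(R\zeta,R^2z+w)\,\dd\mu(\zeta,z),
\]
and notice that $\rho(R\zeta,R^2z+w)=R^2\rho(\zeta,z)+\Im w$ for real $R$. Therefore, for $R>0$ the function $F(R,\,\cdot\,)$ is holomorphic near the closed upper half-plane, while for $w\in\C_+$ the function $F(\,\cdot\,,w)$ is real analytic on $\R$. Expanding $f$ about $(0,w)$, we get
\[
F(R,w)=\sum_{m\in\N}R^mD_{L,m}f(w)\qquad\text{for $R$ near $0$.}
\]
If $f\in X$, then $F(R,x)=L(f\circ\tau_{0,x}\delta_R)=0$ for $R>0$ and $x\in\R$. Hence $F(R,w)=0$ for $R>0$ and $w\in\C_+$, and $D_{L,m}f=0$ for every $m$. Conversely, if $D_{L,m}f=0$ for every $m$, then $F=0$ on $\R\times\C_+$, and so $Lf=F(1,0)=0$. If this holds for every $L\in X^\circ$, then $f\in X$, since $X$ is closed.

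(ii) By (i), some non-zero trace operator $D$ vanishes on $X$. Let $m$ be its degree and $c_{\alpha,h}$ its coefficients. For $f\in X$ and $(a,z)\in\Uc$, the identity $D(f\circ\tau_{a,0})(z-i\abs{a}^2)=0$ reads
\[
\sum_{\abs{\alpha}+2h=m}c_{\alpha,h}\big[(\partial_\zeta+2i\overline a\,\partial_z)^\alpha\partial_z^hf\big](a,z)=0.
\]
The left-hand side is a polynomial in $\overline a$ whose coefficients are holomorphic in $(a,z)$. Choose $(\alpha,h)$ with $c_{\alpha,h}\neq0$ and $\abs{\alpha}$ as large as possible, and apply $\partial_{\overline a}^\alpha$. Only one term survives, and we obtain
\[
c_{\alpha,h}\,\alpha!\,(2i)^{\abs{\alpha}}\,\partial_z^{\abs{\alpha}+h}f=0.
\]
Thus we may take $k=\abs{\alpha}+h$.
\end{proof}

We denote by $\Pc^k$ the space of holomorphic polynomials on $\C^{n+1}$ of degree $<k$. When $n=0$, trace operators are multiples of derivatives, so (i) shows that every proper closed $G_T$-invariant subspace of $\Hol(\C_+)$ is one of the $\Pc^k$.

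\section{Affinely Invariant Spaces}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
In Steps I and II we use only the action of $G_T$, which we may assume to be isometric by Lemma~\ref{lem:mean}. (In the isometric case the seminorm is left unchanged.) The space $V$ is closed and $\Aff$-invariant, and $H\not\subseteq V$.

\textsc{Step I.} Assume that $H$ is dense in $\Hol(\Uc)$. By Proposition~\ref{prop:mp}(ii), we may choose $k$ so that $V\subseteq\ker\partial_z^k$. We claim that
\[
H\cap\ker\partial_z^k=N.
\]
Indeed, take $f\in H\cap\ker\partial_z^k$ and a trace operator $D$ which vanishes on $V$, so that $Df$ is a polynomial. If $Df\neq0$, then $DH$ consists of constants by Corollary~\ref{cor:poly}. By density, $D$ then maps all of $\Hol(\Uc)$ to constants. This is absurd, since $D(zf)$ is a polynomial of degree $\geqslant 1$ when $f$ is replaced by a monomial $\zeta^\alpha z^h$ with $c_{\alpha,h}\neq0$: explicitly, $D(\zeta^\alpha z^{h+1})(w)=c_{\alpha,h}\,\alpha!\,(h+1)!\,w$. Hence $Df=0$ for every such $D$, and Proposition~\ref{prop:mp}(i) gives $f\in H\cap V=N$. The reverse inclusion holds because $N\subseteq V$.

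By density, $\partial_z^kH$ contains non-constant functions. Proposition~\ref{prop:kernel} and the claim then show that $s+2k>0$, that $\partial_z^kH=\Ac_{s+2k}$, and that $\norm{\partial_z^kf}_{\Ac_{s+2k}}$ is proportional to $\norm{f}$ on $H$. In particular $H\subseteq\Ac_{s,k}$, and every element of $\Ac_{s,k}$ is at distance zero from an element of $H$. This proves (1).

\textsc{Step II.} Assume that $H$ is not dense. Proposition~\ref{prop:mp}(ii), applied to its closure, gives $H\subseteq\ker\partial_z^k$ for some $k$. Every $f\in H$ is then a polynomial in $z$ whose coefficients are entire functions of $\zeta$. Its Taylor series at the origin therefore converges locally uniformly on $\C^{n+1}$, and we write it as
\[
f=\sum_{m\in\N}f_m,\qquad f_m\in Q_m\coloneqq\operatorname{span}\{\zeta^\alpha z^h\colon\abs{\alpha}+2h=m\}.
\]
Set $f_m=0$ for $m\notin\N$. Take $L\in V^\circ$. Then $D_{L,m}$ vanishes on $V$, and $D_{L,m}f$ is a polynomial whose value at $0$ is $Lf_m$. By Corollary~\ref{cor:poly}, $Lf_m=0$ for every $m\neq-s$. Thus $L(f-f_{-s})=0$ for every $L\in V^\circ$, that is, $f-f_{-s}\in V$. Since $H\not\subseteq V$, we conclude that $s\in-\N$ and
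\begin{equation}\label{eq:incl}
H\subseteq Q_{-s}+V.
\end{equation}

\textsc{Step III.} It remains to put~\eqref{eq:incl} in the form stated in (2). The space $Q_{-s}$ is the direct sum of the spaces $M_j\coloneqq\Pc_j(\C^n)z^{-(s+j)/2}$, for $j\in\N\cap(-s-2\N)$. The non-zero $M_j$ are irreducible and pairwise inequivalent under $U(n)$ (cf.~\cite[Chapter 12]{Rudin}). Hence the $U(n)$-invariant spaces $(H+V)\cap Q_{-s}$ and $V\cap Q_{-s}$ are sums of some of them. Let $J$ be the set of the $j$ for which $M_j$ lies in the former but not in the latter. By~\eqref{eq:incl},
\[
H+V=V\oplus\bigoplus_{j\in J}M_j,
\]
and $J\neq\emptyset$ because $H\not\subseteq V$. The seminorm of $H+V$ has null space $V$, so it is a norm on the finite-dimensional space $\bigoplus_{j\in J}M_j$, and is equivalent there to any other norm. In the isometric case it is $U(n)$-invariant, and the $M_j$ are mutually orthogonal, since the rotations $\zeta\mapsto\ee^{i\theta}\zeta$ act on them by distinct characters. This proves (2).

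If $n=0$, then $J=\{0\}$, $s=-2k$ for some $k\in\N$, and $H+V=V\oplus\C z^k$. In addition, $V=\Pc^l$ for some $l$, so that $H$ is finite-dimensional and equals $\Pc^{l'}$ for some $l'>l$. This forces $V=\Pc^k$ and $H=\Pc^{k+1}=\Ac_{s,k}$. The two seminorms have the same null space, of codimension one, and are therefore proportional.
\end{proof}

On the half-plane, \cite[Theorem 4.3]{CP} also allows for a second set of assumptions, which reduces to the first one.

\begin{cor}
Let $H\subseteq\Hol(\C_+)$ be a decent semi-Hilbert space in which $U_s$ induces a bounded representation of $\Aff$. Assume that $\norm{z^{-s/2}}=0$ in case $s\in-2\N$ and $z^{-s/2}\in H$. Then $H$ is non-trivial and strongly decent, so that Theorem~\ref{teo:main} applies.
\end{cor}

\begin{proof}
Decency implies that $H$ is non-trivial and that $V=\Pc^k$ for some $k$. The space $H\cap V$ is dilation-invariant, hence spanned by monomials $z^j$. For these, $\norm{U_s(\delta_R^{-1})z^j}=R^{s+2j}\norm{z^j}$ is bounded for $R>0$, so that $\norm{z^j}=0$ if $j\neq-s/2$. The case $j=-s/2$ is covered by the assumption.
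\end{proof}

\begin{oss}
The model spaces do satisfy the assumptions of Theorem~\ref{teo:main}. The action of $\Aff$ on $\Ac_{s,k}$ is isometric, because $B(\phi p,\phi q)=\abs{J\phi}^{2/(n+2)}B(p,q)$ and $\partial_z^kU_s(\phi)=U_{s+2k}(\phi)\partial_z^k$. The functionals $f\mapsto\partial_z^kf(p)$ show that $\Ac_{s,k}$ is strongly decent and saturated. Completeness follows from the surjectivity of $\partial_z$ on $\Hol(\Uc)$. To check the latter, take $g\in\Hol(\Uc)$ and set $g_j(\zeta,z)=\int_{ij^2}^zg(\zeta,w)\,\dd w$ for $\abs{\zeta}<j$. Then $g_{j+1}-g_j$ depends only on $\zeta$, and is within $2^{-j}$ of a polynomial $q_j(\zeta)$ for $\abs{\zeta}\leqslant j-1$. The functions $g_j-q_1-\dots-q_{j-1}$ converge locally uniformly to a primitive of $g$.

As for (2), one may take $H=Q_0\oplus\dots\oplus Q_{-s}$, with the seminorm $(\sum_{j\in J}\norm{p_j}_j^2)^{1/2}$ computed on the components in the $M_j$. Indeed, the $\tau_{a,x}$ do not alter the component in $Q_{-s}$.
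\end{oss}

\begin{oss}\label{oss:sat}
In (2) one cannot replace $H+V$ with $H$. Take $n=1$ and $s=-2$, and let $H$ be the linear span of the $\Aff$-orbit of $f_0(\zeta,z)=z+\ee^{\zeta^2}$. If the first component of $\phi\in\Aff$ is $\lambda\zeta+a$, then
\[
f_0\circ\phi=\abs{\lambda}^2z+(\text{an affine function of }\zeta)+\ee^{a^2}\ee^{\lambda^2\zeta^2+2\lambda a\zeta}.
\]
Hence $\partial_zf$ is constant for $f\in H$. With the seminorm $\abs{\partial_zf}$, $H$ is a non-trivial strongly decent semi-Hilbert space on which $U_{-2}$ acts isometrically, and $H/N$ is one-dimensional. Now, the exponentials of distinct non-zero polynomials without constant term are linearly independent modulo polynomials, and the pair $(\lambda^2,\lambda a)$ determines both $a^2$ and $\abs{\lambda}^2$. So, if a linear combination of the $f_0\circ\phi$ is a polynomial, the coefficients of the terms with a given pair $(\lambda^2,\lambda a)$ add up to zero, and the combination does not depend on $z$. All the polynomials in $H$ thus have seminorm zero, and no space of polynomials is dense in $H$.
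\end{oss}

\section{M\"obius-Invariant Spaces}\label{sec:6}

The inversion $\iota(\zeta,z)=(-i\zeta/z,-1/z)$ is a biholomorphism of $\Uc$. Up to a unimodular constant, its weighted action $f\mapsto(f\circ\iota)(J\iota)^{s/(n+2)}$ is
\[
I_sf(\zeta,z)\coloneqq z^{-s}f(-i\zeta/z,-1/z).
\]
We now recover the last assertion of~\cite[Theorem 4.3]{CP} and the uniqueness part of~\cite[Theorem 5.3]{CP}. For the converse fact that the resulting spaces are M\"obius-invariant, which we do not need, we refer to those theorems.

\begin{lem}\label{lem:inv}
Let $X$ be a non-zero proper closed subspace of $\Hol(\Uc)$ which is invariant under $G_T$ and $I_s$. Then $s\in-\N$ and $X=\Pc^{1-s}$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:mp}(ii), $X\subseteq\ker\partial_z^k$ for some $k$. If $f=\sum_{\alpha}\sum_{h<k}b_{\alpha,h}\zeta^\alpha z^h$ belongs to $X$, then the coefficient of $\zeta^\alpha$ in $I_sf$, namely
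\[
(-i)^{\abs{\alpha}}\sum_{h<k}(-1)^hb_{\alpha,h}\,z^{-s-\abs{\alpha}-h},
\]
must be a polynomial. Hence $-s-\abs{\alpha}-h\in\N$ whenever $b_{\alpha,h}\neq0$, so that $s\in-\N$ and $X\subseteq\Pc^{1-s}$. Differentiating $f\circ\tau_{a,x}$ at $(a,x)=(0,0)$, we see that $X$ is stable under $\partial_z$, $\partial_{\zeta_j}$ and $\zeta_j\partial_z$. Therefore $X$ contains $1$, then $I_s1=z^{-s}$, and then every monomial of degree $\leqslant-s$.
\end{proof}

For $s\in-\N$ and $\alpha\in\N^n$, set $h_\alpha\coloneqq\max(1-s-\abs{\alpha},0)$ and $t_\alpha\coloneqq s+\abs{\alpha}+2h_\alpha$, so that $t_\alpha\geqslant1$. Set also $D_\alpha f\coloneqq\partial_\zeta^\alpha\partial_z^{h_\alpha}f(0,\,\cdot\,)$, and define
\[
\widetilde\Ac_{s,1-s}\coloneqq\{f\in\Ac_{s,1-s}\colon D_\alpha f\in\Ac_{t_\alpha}(\C_+)\text{ for every }\alpha\in\N^n\}.
\]

\begin{teo}
Take $H$ as in Theorem~\ref{teo:main}, and assume that $I_s$ induces a continuous endomorphism of $H$. Then either $s\geqslant0$ and $H=\Ac_s$, or $s\in-\N$ and $H$ is a dense subspace of $\Ac_{s,1-s}$ with saturation $\widetilde\Ac_{s,1-s}$. In both cases the seminorms are equivalent (resp.\ proportional).
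\end{teo}

\begin{proof}
By Lemma~\ref{lem:mean}, we may assume that $G_T$ acts isometrically. If $V=\{0\}$, apply Proposition~\ref{prop:kernel} to the identity. Otherwise, Lemma~\ref{lem:inv} gives $s\in-\N$ and $V=\Pc^{1-s}$. Since $H\not\subseteq V$, the same lemma shows that the closure of $H$ is $\Hol(\Uc)$. Hence Step I of Section~\ref{sec:5} applies with $k=1-s$.

Each $D_\alpha$ vanishes on $V$, so $H+V\subseteq\widetilde\Ac_{s,1-s}$ by Proposition~\ref{prop:kernel}. Conversely, given $g\in\widetilde\Ac_{s,1-s}$, choose $f\in H$ with $\partial_z^{1-s}(g-f)=0$. Then $D_\alpha(g-f)$ is a polynomial in $\Ac_{t_\alpha}(\C_+)$, hence zero. So the coefficient of $\zeta^\alpha$ in $g-f$ has degree $<h_\alpha$ for every $\alpha$, that is, $g-f\in\Pc^{1-s}=V$.
\end{proof}

\end{document}
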